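\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\title{On quantum estimation of Kloosterman sums and other exponential sums over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11T23; Secondary: 11L05, 68Q12}
\begin{document}

\begin{abstract}
In this paper, we determine which irreducible families of exponential sums over finite fields can be estimated by a quantum circuit with a bounded number of field operations, Fourier transforms and character evaluations. They are exactly the families with finite geometric monodromy. For every other family, the optimal number of such gates over $\mathbb{F}_q$ has order $\log q$. As a corollary, the method of van Dam and Seroussi for Gauss sums does not extend to Kloosterman sums, even with polynomially many rounds of amplitude estimation.
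\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a finite field with $q$ elements and $\psi$ be a non-trivial additive character of $k$. For $a\in k$, the normalized Kloosterman sum
\[
\kl(a)=q^{-1/2}\sum_{x\in k^\times}\psi(ax+x^{-1})
\]
is a real number, and $|\kl(a)|\le 2$ by a theorem of Weil. We study whether a quantum computer can estimate $\kl(a)$, or a more general exponential sum, in the way that it estimates Gauss sums.

We need a few definitions to formulate the results. Our circuits have registers holding elements of $k$, and a memory of qubits on which any unitary operation is free. A \emph{gate} acts on the memory and on a bounded number of registers. Its matrix entries are exponential sums of bounded complexity, and it remains unitary over every extension $k_m$ of $k$, where $m$ denotes the degree. Field arithmetic, equality tests, the Fourier transform of $k$, and phases given by additive or multiplicative characters are all gates. The number of gates is the \emph{length} of the circuit. We write $P(a)$ for the probability that the circuit accepts $a\in k^n$. A family of sums $S(a)$ is called \emph{irreducible} if it is bounded and is, generically and up to sign, the trace function of a geometrically irreducible sheaf of weight zero. Precise definitions are in Section~\ref{s:notation}.

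Van Dam and Seroussi \cite{vDS} estimate a normalized Gauss sum in time polynomial in $\log q$ by measuring the acceptance probabilities of circuits of bounded length. Van Dam \cite{vD} applied this to zeta functions of Fermat hypersurfaces and proposed to treat other varieties similarly. The corresponding problem for Kloosterman sums was raised by Childs, Schulman and Vazirani \cite{CSV}. They use a quantum walk whose eigenvalues are Sali\'e sums in odd dimension and Kloosterman sums in even dimension, and they implement it efficiently only in odd dimension. Bruin \cite{Br} efficiently prepared a state whose amplitudes are all the Kloosterman sums. His algorithm for a single sum takes time quasi-linear in $\sqrt q$. We know of no earlier lower bound for this problem in a model containing the algorithm of \cite{vDS}.

Our main result is the following. Theorem~\ref{main} gives a more detailed statement.

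\begin{theorem}\label{intro}
Let $S$ be an irreducible family of sums on $\A^n$. Fix a sufficiently large bound $d$ for the complexity of $S$ and of the gates.
\begin{enumerate}
\item If the geometric monodromy group of $S$ is infinite, then every circuit of length $T$ satisfies
\[
\Big|\sum_{a\in k^n}P(a)S(a)\Big|\le B^Tq^{n-1/2},
\]
where $B$ depends only on $d$.
\item As $m\to\infty$, the least length of a circuit estimating $S$ over $k_m$ is bounded if this group is finite, and has order $\log|k_m|$ otherwise.
\end{enumerate}
\end{theorem}

The heart of the proof is to show that the main term of $P(a)$ always has finite geometric monodromy. The amplitudes of the circuit may have infinite monodromy, as Bruin's state shows. We write the main terms of $P$ and $1-P$ as integrals of squares of class functions on a compact semisimple group. They then become non-negative polynomials on a real vector space with sum $1$, and so they are constant.

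This can be regarded as an $L^2$-analogue of the results of Chatzidakis, van den Dries and Macintyre \cite{CDM}, Kowalski \cite{Ko} and Hrushovski \cite{Hr} on averages over definable sets. The use of Betti numbers in lower bounds goes back to work such as \cite{BO}. Counting only algebraic operations, with free computation on qubits, follows the quantum generic group model of Hhan, Yamakawa and Yun \cite{HYY}. We also use the polynomial method of \cite{BBC}.

For Kloosterman sums we obtain the following, uniformly in the characteristic.

\begin{corollary}\label{cor}
Fix $d\ge2$, and let $q$ be large in terms of the fixed parameters below.
\begin{enumerate}
\item The least length of a circuit of complexity $d$ which estimates $\kl(a)$ within $1/20$, with probability at least $2/3$ for every $a\in k^\times$, has order $\log q$.
\item For fixed $T$ there is $\delta=\delta(d,T)>0$ such that any amplitude estimation algorithm which obtains this estimate from a circuit of complexity $d$ and length $T$ has cost at least $q^\delta$.
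\item For fixed $h\ge1$, let $Q(x)=x_1x_2+\dots+x_{2h-1}x_{2h}$. Let $A$ be the adjacency matrix of the graph on $k^{2h}$ defined by $Q(x-x')=1$. A circuit of complexity $d$ which implements $\exp(iq^{1/2-h}A)$ within $1/10$ in operator norm has length at least $c\log q$, where $c=c(d,h)>0$.
\end{enumerate}
\end{corollary}

Thus the method of \cite{vDS} gives no polynomial time algorithm for Kloosterman sums, and the walk of \cite{CSV} for the split form in even dimension has no implementation of bounded length. We do not prove that Kloosterman sums admit no polynomial time quantum algorithm of any kind. That question remains open, and such a proof would separate $\mathsf{BQP}$ from $\mathsf{PSPACE}$.

The contents of the paper are as follows. Section~\ref{s:notation} defines sums and circuits and recalls facts on trace functions. Section~\ref{s:main} lists the properties of acceptance probabilities, deduces the results above, and proves all the properties other than rigidity. Rigidity is proved in Section~\ref{s:rigid}. Appendix~\ref{s:app} contains the result on compact groups that this proof requires.

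\section{Notation}\label{s:notation}

\subsection{Exponential sums}
Fix an integer $d\ge2$ and arbitrary characters $\chi_1,\dots,\chi_d$ of $k^\times$, with $\chi_i(0)=0$. We extend $\psi$ and $\chi_i$ to $k_m$ by the trace and the norm. A \emph{sum of complexity $d$} on $\A^n$ is a family of functions
\begin{equation}\label{sum}
S_m(z)=q^{-em/2}\sum_{\substack{y\in k_m^r\\ F_1(z,y)=\dots=F_d(z,y)=0}}\psi(f(z,y))\prod_{i=1}^d\chi_i(g_i(z,y)),\qquad z\in k_m^n .
\end{equation}
Here $e\in\mathbb{Z}$, $n+r\le d$, and $F_j,f,g_i$ are polynomials over $k$ of degree at most $d$. We allow $F_j=0$ and $g_i=1$, so $d$ can always be increased. The index $m$ is omitted when $m=1$.

We call $S$ \emph{irreducible with bound $M$} if $|S_m(z)|\le M$ for all $m,z$, and if $\pm S$ is the trace function of a geometrically irreducible lisse sheaf $\mathcal S$, pure of weight $0$, on the complement $U$ of a hypersurface. The monodromy groups of $S$ are those of $\mathcal S$.

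For example, $\kl$ is irreducible with $M=2$ and $U=\mathbb{G}_m$. Its sheaf has rank $2$, is tame at $0$, has breaks $1/2$ at $\infty$, and has geometric monodromy group $\mathrm{SL}_2$ \cite[Theorems 4.1.1 and 11.1]{Ka1}. Orthogonality of characters gives
\begin{equation}\label{moments}
\sum_{a\in k}\kl(a)=0,\qquad \sum_{a\in k}\kl(a)^2=q-1,\qquad \kl(0)=-q^{-1/2}.
\end{equation}

\subsection{Circuits}\label{s:circuits}
Let $\mathcal H$ be a Hilbert space of arbitrary finite dimension, called the memory. With $N$ registers, the state space over $k_m$ is $\C[k_m^N]\otimes\mathcal H$. A \emph{gate of complexity $d$} is an operator
\begin{equation}\label{gate}
\sum_{\nu=1}^d S^\nu_m\otimes M^\nu
\end{equation}
which is unitary for every $m$. Here the $S^\nu$ are sums of complexity $d$ on $\A^j\times\A^j$, acting as matrices on $j$ chosen registers. The $M^\nu$ are operators on $\mathcal H$ of norm at most $d$, independent of $m$. Any unitary operator on $\mathcal H$ can be absorbed into an adjacent gate.

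The following are gates of bounded complexity:
\begin{itemize}
\item $|x,z\rangle\mapsto|x,z+f(x)\rangle$ and $|x\rangle\mapsto\psi(f(x))|x\rangle$, where $f$ has bounded degree and boundedly many variables;
\item flipping a qubit of the memory when a register is zero;
\item the Fourier transform $\mathsf F$, with matrix $q^{-m/2}\psi(xx')$;
\item the gate $\mathsf X_\chi$ which fixes $|0\rangle$ and multiplies $|x\rangle$ by $\chi(x)$ for $x\ne0$.
\end{itemize}
Controlling a gate by a new qubit raises its complexity by at most one.

A \emph{circuit of length $T\ge1$} consists of gates $U_1,\dots,U_T$, a unit vector $v\in\mathcal H$ and an orthogonal projection $\Pi$ of $\mathcal H$. All these data may depend on $k$. For $a\in k_m^n$ with $n\le d$, we put
\[
\Psi_m(a)=U_T\cdots U_1\big(|a,0,\dots,0\rangle\otimes v\big),\qquad P_m(a)=\|\Pi\Psi_m(a)\|^2 .
\]
After removing unused registers, we have $N\le d(T+1)$. The circuit \emph{estimates} an irreducible sum $S$ with bound $M$ if some projective measurement of the memory has an outcome $z\in\C$ such that
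\begin{equation}\label{est}
\Pr\big(|z-S(a)|\le 1/(10M)\big)\ge 2/3\qquad\text{for all } a\in U(k).
\end{equation}

In this language the algorithm of \cite{vDS} rests on the identity
\[
\langle0|\mathsf F^{-1}\mathsf X_\chi\mathsf F\mathsf X_\chi\mathsf F|0\rangle=q^{-1/2}\sum_{x\in k}\chi(x)\psi(x)+O(q^{-1})
\]
for non-trivial $\chi$. Controlling these five gates by one qubit turns the real or imaginary part of the left-hand side into an acceptance probability. This is the Hadamard test.

An \emph{amplitude estimation algorithm of cost $R$} (cf.\ \cite{BHMT}) receives at most $R$ copies of $\Psi(a)$ and has a memory of its own. It may apply any unitary operator to this memory, and may flip one of its qubits conditionally on $\Pi$ in any copy. At most $R$ times, it may apply to a copy the reflection $1-2|\Psi(a)\rangle\langle\Psi(a)|$, controlled by one of its qubits. At the end it measures its memory.

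\subsection{Trace functions}\label{s:trace}
Fix a prime $\ell\nmid q$ and identify $\overline{\mathbb{Q}}_\ell$ with $\C$. All sheaves are constructible and mixed with integral weights. The trace function of $\mathcal F$ on $\bigsqcup_m X(k_m)$ is denoted by $t_{\mathcal F}$, and $\mathcal E(X)$ is the complex span of these functions. We use the following facts from \cite{De}.

The spaces $\mathcal E(X)$ contain the sums \eqref{sum}. They are stable under products, pull-back, complex conjugation, and summation $\pi_!$ along the fibres of a morphism $\pi$. If $\mathcal F$ has weights $\le w$, then $R^i\pi_!\mathcal F$ has weights $\le w+i$ \cite[3.3.1]{De}. An irreducible lisse sheaf on a smooth variety is pure, and if its weight is $w$, then $\overline{t_{\mathcal F}}=q^{mw}t_{\mathcal F^\vee}$. The identity component of the geometric monodromy group of a semisimple lisse sheaf is semisimple \cite[1.3.9]{De}.

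Suppose that $X$ is irreducible. On a smooth dense open set, each element of $\mathcal E(X)$ has an \emph{expansion}
\begin{equation}\label{exp}
\sum_j c_jt_{\mathcal G_j},\qquad c_j\ne0,
\end{equation}
with pairwise non-isomorphic irreducible lisse sheaves $\mathcal G_j$. By the Chebotarev density theorem, it is unique up to shrinking the open set. Its \emph{part of weight $w$} is the sum of the terms for which $\mathcal G_j$ has weight $w$.

We also need two uniform bounds. Let $V\subset\A^L$ be defined by $r$ equations together with $g_1\cdots g_s\neq0$. Put $\mathcal L=\mathcal L_{\psi(f)}\otimes\bigotimes_i\mathcal L_{\chi_i(g_i)}$, and suppose that all the polynomials have degree at most $D$.
\begin{enumerate}
\item[(K)] We have $\sum_i\dim H^i_c(V_{\bar k},\mathcal L)\le C^{L+r+1}$, where $C$ depends only on $s$ and $D$ \cite[Theorem 12]{Ka2}.
\item[(Q)] Let $\pi:V\to\A^1$ be a coordinate. The generic rank, the number of singular points and the Swan conductors of each $R^i\pi_!\mathcal L$ are bounded in terms of $L,r,s,D$ only \cite[Sections 6 and 7]{SFFK}.
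\end{enumerate}

\section{Main Theorem}\label{s:main}

\begin{theorem}\label{main}
Circuits have the following properties. In \textup{(1)--(3)}, $P$ is the acceptance probability of a circuit of complexity $d$ and length $T$ with inputs in $\A^n$.
\begin{enumerate}
\item \textup{(Rigidity)} We have $P\in\mathcal E(\A^n)$, and all the sheaves $\mathcal G_j$ in its expansion have weight $w_j\le0$. The sheaf $\mathcal G=\bigoplus_{w_j=0}\mathcal G_j$ has finite geometric monodromy. The function $\varphi=\sum_{w_j=0}c_j\tr\mathcal G_j$ takes values in $[0,1]$ on every compact subgroup of the arithmetic monodromy group of $\mathcal G$.
\item \textup{(Orthogonality)} Let $S$ be an irreducible sum of complexity $d$ with infinite geometric monodromy. Then
\[
\Big|\sum_{a\in k^n}P(a)S(a)\Big|\le B^Tq^{n-1/2},\qquad B=B(d).
\]
\item \textup{(Amplification)} Let $n=1$, and let $\Phi$ be a polynomial of degree at most $R$ with $\Phi([0,1])\subset[0,1]$. Then
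\[
\Big|\sum_{a\in k^\times}\Phi(P(a))\kl(a)\Big|\le C(R+1)^C q^{1/2},\qquad C=C(d,T).
\]
\item \textup{(Upper bound)} There is a circuit of complexity $2n$ and length $\lceil2n\log_2q\rceil+10$ such that a measurement of its memory returns the input $a\in k^n$ with probability at least $31/32$.
\item \textup{(Finite monodromy)} Let $S$ be an irreducible sum with finite geometric monodromy. Then $S_m$ is computed exactly on $U(k_m)$ by a circuit over $k_m$ whose complexity and length are bounded independently of $m$.
\end{enumerate}
\end{theorem}

We first deduce the results of the introduction. They rest on the following elementary inequality.

\begin{lemma}\label{sign}
Let $S$ be irreducible with bound $M$, and let the random outcome $z=z(a)$ satisfy \eqref{est}. Put $P'(a)=\Pr(\operatorname{Re}z>0)$ and $P''(a)=\Pr(\operatorname{Im}z>0)$. Then, with all sums over $U(k)$,
\[
\Big|\sum P'S\Big|+\Big|\sum P''S\Big|+\Big|\sum S\Big|\ \ge\ \frac1M\Big(\frac16\sum|S|^2-\frac2{15}q^n\Big).
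\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(10M)$ and $t=\operatorname{Re}S(a)$. If $|t|>\varepsilon$, then $(P'-\frac12)t\ge|t|/6$. Otherwise $(P'-\frac12)t\ge-|t|/2\ge|t|/6-2\varepsilon/3$. The same holds for $P''$ and the imaginary part. We add these inequalities over $U(k)$ and use $|\operatorname{Re}S|+|\operatorname{Im}S|\ge|S|^2/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
The first assertion is property (2). The upper bounds in the second assertion are properties (4) and (5).

Suppose that the monodromy is infinite and that a circuit of length $T$ estimates $S$ over $k_m$. By geometric irreducibility, $\sum_{U(k_m)}|S_m|^2=(1+o(1))q^{mn}$. Hence the right-hand side in Lemma~\ref{sign}, applied over $k_m$, is $(1+o(1))q^{mn}/(30M)$. The functions $P'$, $P''$ and $1$ are acceptance probabilities for the same gates. By property (2) over $k_m$, the left-hand side is at most $3B^Tq^{m(n-1/2)}+O(q^{m(n-1)})$. Thus $B^T\gg q^{m/2}$.
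\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{moments}, the right-hand side in Lemma~\ref{sign} for $S=\kl$ is at least $(q-10)/60$. So (1) follows from properties (2) and (4).

Consider (2). Write $\Psi=\Psi^0+\Psi^1$ with $\Psi^1=\Pi\Psi$, so that $\|\Psi^1\|^2=P$ and $\|\Psi^0\|^2=1-P$. The reflection sends $\Psi^b$ to $\Psi^b-2\|\Psi^b\|^2(\Psi^0+\Psi^1)$. We may assume that there are exactly $R$ copies. The final state of the algorithm is then
\[
\sum_{b\in\{0,1\}^R}\Psi^{b_1}\otimes\dots\otimes\Psi^{b_R}\otimes v_b(P),
\]
where the $v_b$ are polynomials of degree at most $R$ with values in its memory. Hence the probability of any event is $\Phi(P(a))$ for a polynomial $\Phi$ of degree at most $3R$. Every number in $[0,1]$ is the value of $P$ for some unit vector and projection, so $\Phi([0,1])\subset[0,1]$. Lemma~\ref{sign} and property (3) give
\[
3C(3R+1)^Cq^{1/2}\ge(q-10)/60,
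\]
which proves (2).

Finally we consider (3). From the input $a$, we can prepare the unit vector $q^{-h}\sum_x\psi(ax_1+x_2)|x\rangle$ with $O(h)$ gates. It is an eigenvector of $A$ with eigenvalue
\[
\frac1q\sum_{t\in k}\sum_{x\in k^{2h}}\psi\big(t(Q(x)-1)+ax_1+x_2\big)=q^{h-1}\sum_{t\ne0}\psi(-t-a/t)=q^{h-1/2}\kl(a).
\]
If the given circuit has length $T$, the Hadamard test yields a circuit of length $T+O(h)$ with $|P(a)-\frac12(1+\sin\kl(a))|\le1/20$. We have $t\sin t\ge0.45\,t^2$ for $|t|\le2$, and $\sum_a|\kl(a)|\le q$ by \eqref{moments}. Therefore
\[
\sum_{a\in k}P(a)\kl(a)\ge0.225(q-1)-q/20,
\]
and property (2) completes the proof.
\end{proof}

Property (1) will be shown in Section~\ref{s:rigid}. In the rest of this section we assume it and prove the others.

\begin{proof}[Proof of property \textup{(2)}]
We expand each gate as in \eqref{gate}, in both factors of $\langle\Pi\Psi,\Pi\Psi\rangle$. This writes $P_m(a)$ as a linear combination of $d^{2T}$ exponential sums. The coefficients are inner products in $\mathcal H$. They are independent of $m$ and have absolute value at most $d^{2T}$.

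The variables of each sum are the successive values of the registers and the auxiliary variables of the gates. The equations are those of the gates, together with the equality of the final registers in the two factors. The additive phase has degree at most $d$.

For each $i$, we replace the product of all factors $\chi_i(g)$ and $\overline{\chi_i(g)}$ by a single factor. To do so, we introduce running products $z_0=1,z_1,z_2,\dots$. They satisfy $z_t=z_{t-1}g$ for a factor $\chi_i(g)$ and $z_tg=z_{t-1}$ for a conjugate factor. We also introduce variables $z_t'$ with $z_tz'_t=1$. The product is then $\chi_i$ of the last $z_t$.

Each sum now has $O_d(T)$ variables and equations, of degree at most $d+1$, and only $d$ multiplicative characters. This remains true after multiplying by $S_m(a)$, treating its characters in the same way, and summing over $a$. The trace formula and (K) give
\begin{equation}\label{powers}
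\Sigma_m:=\sum_{a\in k_m^n}P_m(a)S_m(a)=\sum_\alpha b_\alpha\alpha^m,\qquad\sum_\alpha|b_\alpha|\le B^T,
\end{equation}
where $\alpha$ runs over finitely many distinct non-zero complex numbers.

Next we let $m\to\infty$, with implied constants that may depend on the circuit and on $S$. Let $U'\subset U$ be a dense open set on which the expansion of $P$ holds. Since $P_m$ and $S_m$ are bounded, the complement of $U'$ contributes $O(q^{m(n-1)})$ to $\Sigma_m$. The terms of negative weight contribute $O(q^{m(n-1/2)})$.

By property (1), each remaining $\mathcal G_j$ has weight $0$ and finite geometric monodromy. It therefore has no geometric constituent isomorphic to $\mathcal S^\vee$, and $H^{2n}_c(U'_{\bar k},\mathcal G_j\otimes\mathcal S)=0$. Its contribution is also $O(q^{m(n-1/2)})$.

Hence the series $\sum_m\Sigma_mt^m$ converges for $|t|<q^{1/2-n}$. Considering its poles, we see that $b_\alpha=0$ whenever $|\alpha|>q^{n-1/2}$. The assertion follows from \eqref{powers} with $m=1$.
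\end{proof}

\begin{proof}[Proof of property \textup{(3)}]
In this proof, implied constants depend only on $d$ and $T$. We apply (Q) to the sums expressing $P_m(a)$ in the preceding proof and decompose the resulting sheaves into irreducible constituents. This gives the expansion \eqref{exp} of $P$ on an open set $U\subset\mathbb{G}_m$ whose complement has $O(1)$ geometric points. The number of terms, the coefficients, the ranks and the Swan conductors are all $O(1)$. By property (1),
\[
P(a)=\varphi(\mathrm{Frob}_a)+O(q^{-1/2}),\qquad a\in U(k).
\]
Since $\mathcal G$ has weight $0$, the semisimple part of $\mathrm{Frob}_a$ is conjugate into a maximal compact subgroup $K$ of the arithmetic monodromy group. In particular $\varphi(\mathrm{Frob}_a)\in[0,1]$. Markov's inequality gives $|\Phi'|\le R^2$ on $[0,1]$. So we may replace $P(a)$ by $\varphi(\mathrm{Frob}_a)$, and $k^\times$ by $U(k)$, with a total error $O((R+1)^2q^{1/2})$.

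Let $r=O(1)$ be the rank of $\mathcal G$. On $K$, the class function $\Phi\circ\varphi$ is a polynomial of degree at most $R$ in the $r^2$ matrix entries. Hence $\Phi\circ\varphi=\sum_\sigma b_\sigma\tr\sigma$, where $\sigma$ runs over the distinct irreducible constituents of $(1\oplus\mathcal G)^{\otimes R}$. Counting matrix coefficients and using Parseval's identity, we get
\[
\sum_\sigma(\dim\sigma)^2\le(R+1)^{r^2},\qquad \sum_\sigma|b_\sigma|^2\le1 .
\]
Thus $\sum_\sigma|b_\sigma|\dim\sigma\le(R+1)^{r^2/2}$.

Each $\sigma$ defines a lisse sheaf of weight $0$ on $U$ with finite geometric monodromy. Its breaks are at most the largest break of $\mathcal G$, which is $O(1)$. Its tensor product with the Kloosterman sheaf has $H^0_c=H^2_c=0$. By the Grothendieck--Ogg--Shafarevich formula, it has $\dim H^1_c=O(\dim\sigma)$. Therefore
\[
\sum_{a\in U(k)}\tr\sigma(\mathrm{Frob}_a)\,\kl(a)=O(q^{1/2}\dim\sigma).
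\]
Summing over $\sigma$ gives the required bound.
\end{proof}

\begin{proof}[Proof of property \textup{(4)}]
Put $T=\lceil2n\log_2q\rceil+10$. For $c_1,\dots,c_T\in k^n$, we use $T$ controlled phase gates to bring the memory to the state
\[
v_a=\bigotimes_{t=1}^T2^{-1/2}\big(|0\rangle+\psi(c_t\cdot a)|1\rangle\big).
\]
For $a\ne a'$, the average of $|\langle v_a,v_{a'}\rangle|^2$ over all choices of the $c_t$ is $2^{-T}$. For some choice, the Gram matrix $J$ of the $v_a$ thus satisfies $\|J-1\|^2\le q^{2n}2^{-T}\le2^{-10}$. Orthonormalizing by $J^{-1/2}$, we obtain orthonormal vectors $e_a$ with
\[
\langle e_a,v_a\rangle=(J^{1/2})_{aa}\ge(31/32)^{1/2}.
\]
We measure in a basis containing these vectors.
\end{proof}

\begin{proof}[Proof of property \textup{(5)}]
A power of a Frobenius element centralizes the finite geometric monodromy group, so it is a scalar by Schur's lemma. Hence a constant twist of $\mathcal S$ has finite arithmetic monodromy. There is then a finite \'etale Galois cover $Y\to U$, with group $\Gamma$, such that $S_m(a)$ depends only on $m$ and the class of $\mathrm{Frob}_a$ in $\Gamma$.

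We embed the affine variety $Y$ equivariantly in $\A^n\times V$, where $V$ is a linear representation of $\Gamma$ over $k$. Let $D$ be such that its ideal is generated in degrees at most $D$. For $\gamma\in\Gamma$, let $Y^\gamma$ be the twist of $Y$ over $k_m$ whose fibre at $a\in U(k_m)$ has a rational point exactly when $\mathrm{Frob}_a$ is conjugate to $\gamma$. By Hilbert's Theorem 90, the corresponding twist of $V$ is a vector space. By Galois descent, $Y^\gamma$ is defined by a bounded number of equations of degree at most $D$.

Let $\nu(a)$ be the number of rational points in the fibre of $Y^\gamma$ at $a$. Over any extension of $k_m$, it lies in $\{0,\dots,|\Gamma|\}$. So the indicator function of $\nu>0$ is a fixed polynomial in $\nu$. Each power of $\nu$ counts points on a fibre product. Hence flipping a qubit when $\nu(a)>0$ is a gate of bounded complexity. These $|\Gamma|$ gates determine the class of $\mathrm{Frob}_a$.
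\end{proof}

\section{Proof of the property (1)}\label{s:rigid}

We derive rigidity from two propositions and Theorem~\ref{squares}. The propositions concern the following data.

Let $X$ be a smooth irreducible variety over $k$, and let $\pi:X\to\A^n$ be a dominant morphism whose generic fibre has dimension $r$. Let $\Gamma_X$ and $\Gamma$ be the absolute Galois groups of the function fields of $X$ and $\A^n$. The homomorphism $\Gamma_X\to\Gamma$ has an open image $\Gamma'$, and we denote its kernel by $\Delta$. For a representation $V$ of $\Gamma_X$, put
\[
I(V)=\Ind_{\Gamma'}^\Gamma(V^\Delta).
\]
Let $A\in\mathcal E(X)$ be non-zero, with an expansion valid on all of $X$, and let $w$ be its highest weight. We write its part of weight $w$ as $q^{mw/2}\sum_ic_it_{\mathcal F_i}$, with pairwise non-isomorphic irreducible $\mathcal F_i$ of weight $0$. Finally, we put
\[
\varphi_A=\sum_{i,j}c_i\overline{c_j}\,\tr I(\mathcal F_i\otimes\mathcal F_j^\vee).
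\]

\begin{proposition}\label{weights}
The representations $I(\mathcal F_i\otimes\mathcal F_j^\vee)$ are semisimple and pure of weight $0$. The expansion of $\pi_!|A|^2$ has weights at most $2(w+r)$. Its part of weight $2(w+r)$ is $q^{m(w+r)}\varphi_A(\mathrm{Frob}_a)$.
\end{proposition}

Let $p:L\to K$ be a homomorphism of compact Lie groups with open image. For a class function $F$ on $L$, we define
\begin{equation}\label{push}
(p_*F)(g)=\sum_{s\in K/p(L)}\int_{p^{-1}(s^{-1}gs)}F(y)\,dy .
\end{equation}
The integral over an empty fibre is zero, and the other fibres carry their invariant probability measures. If $F$ is the character of $V$, then $p_*F$ is the character of $\Ind_{p(L)}^K(V^{\ker p})$. In particular $\int_Kp_*F=\int_LF$. We call a class function \emph{regular} if it is a finite linear combination of characters.

\begin{proposition}\label{groups}
Let $G$ be the Zariski closure of $\Gamma$ in a semisimple representation containing all the $I(\mathcal F_i\otimes\mathcal F_j^\vee)$, and let $K$ be a maximal compact subgroup of $G$. Then there exist a homomorphism $p:L\to K$ of compact Lie groups with open image, and a non-zero regular class function $f$ on $L$, such that $\varphi_A|_K=p_*(|f|^2)$.
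\end{proposition}

Let us deduce property (1). Choose an orthonormal basis of $\mathcal H$ consisting of eigenvectors of $\Pi$. For a basis vector $b$, let $A_b(a,x)$ be the coefficient of $|x\rangle\otimes b$ in $\Psi_m(a)$. By Section~\ref{s:trace}, we have $A_b\in\mathcal E(\A^n\times\A^N)$, and so $P\in\mathcal E(\A^n)$.

For each $b$, we partition $\A^n\times\A^N$ into finitely many smooth irreducible strata $X$ on which $A_b$ has an expansion. We discard the strata on which $A_b$ vanishes and those which do not dominate $\A^n$. Index the remaining pairs $(X,b)$ by $\lambda\in\Lambda$, and write $A_\lambda,\pi_\lambda,w_\lambda,r_\lambda,\varphi_\lambda$ for their data. Let $\Lambda_1$ be the set of pairs with $\Pi b=b$. The circuit is unitary over every $k_m$. Hence, on a dense open subset of $\A^n$,
\begin{equation}\label{unit}
\sum_{\lambda\in\Lambda}\pi_{\lambda!}|A_\lambda|^2=1,\qquad \sum_{\lambda\in\Lambda_1}\pi_{\lambda!}|A_\lambda|^2=P .
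\end{equation}

We take one group $G$ in Proposition~\ref{groups} for all $\lambda$. Each $\varphi_\lambda$ is non-negative on $K$ and has positive integral. Let $\mu$ be the maximum of $w_\lambda+r_\lambda$, and let $\Lambda'$ be the set where it is attained. By Proposition~\ref{weights}, the part of weight $2\mu$ of the first sum in \eqref{unit} is $q^{m\mu}\sum_{\Lambda'}\varphi_\lambda$, which is not zero. The uniqueness of expansions now gives
\[
\mu=0,\qquad\sum_{\lambda\in\Lambda'}\varphi_\lambda=1 .
\]
It follows that $P$ has weights at most $0$, and that its part of weight $0$ is given by
\[
\varphi=\sum_{\lambda\in\Lambda'\cap\Lambda_1}\varphi_\lambda .
\]
In particular $0\le\varphi\le1$ on $K$. The arithmetic monodromy group of $\mathcal G$ is a quotient of $G$, and each of its compact subgroups is conjugate into the image of $K$. This proves the last assertion of property (1).

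By Theorem~\ref{squares}, each $\varphi_\lambda$ with $\lambda\in\Lambda'$ is invariant under translation by the derived group of $K^\circ$. Hence so is $\varphi$. By linear independence of characters, every constituent of $\mathcal G$ is trivial on this group, and thus on the derived group of $G^\circ$. The identity component of the geometric monodromy group in $G$ is semisimple, so it lies in the derived group of $G^\circ$. Therefore $\mathcal G$ has finite geometric monodromy, and property (1) follows.

\subsection{Proof of Proposition~\ref{weights}}
The function $|A|^2$ has weights at most $2w$. Its part of weight $2w$ is
\[
q^{mw}\sum_{i,j}c_i\overline{c_j}\,t_{\mathcal F_i\otimes\mathcal F_j^\vee}.
\]
Over a dense open subset of $\A^n$, we have $R^t\pi_!=0$ for $t>2r$, and $R^t\pi_!$ raises weights by at most $t$. Hence all weights of $\pi_!|A|^2$ are at most $2(w+r)$. This value can arise only from $R^{2r}\pi_!$ of the displayed part.

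Let $V=\mathcal F_i\otimes\mathcal F_j^\vee$. It is semisimple, as is its restriction to the normal subgroup $\Delta$. So the coinvariants $V_\Delta$ equal $V^\Delta$, and $I(V)$ is semisimple. The pull-back of $V^\Delta$ to $X$ is generically a subsheaf of $V$, so $I(V)$ is pure of weight $0$.

The irreducible components of the geometric generic fibre $X_{\bar\eta}$ are indexed by $\Gamma/\Gamma'$. The absolute Galois group of the function field of the base component is $\Delta$. The description of top cohomology with compact support by coinvariants therefore gives
\[
H^{2r}_c(X_{\bar\eta},V)=\Ind_{\Gamma'}^\Gamma(V_\Delta)(-r)=I(V)(-r).
\]
This proves the proposition. \qed

\subsection{Proof of Proposition~\ref{groups}}
Let $G_X$ be the Zariski closure of $\Gamma_X$ in $\mathrm{GL}(\bigoplus_i\mathcal F_i)\times G$. It is reductive, possibly disconnected. Let $p:G_X\to G$ be the projection. Its image is the Zariski closure of $\Gamma'$.

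The representation $\mathcal F_i\otimes\mathcal F_i^\vee$ contains the trivial one. So the permutation representation of $\Gamma$ on $\Gamma/\Gamma'$ extends to $G$, and $G/p(G_X)=\Gamma/\Gamma'$.

Let $V=\mathcal F_i\otimes\mathcal F_j^\vee$. The group $\ker p$ contains the image of $\Delta$. On the other hand, $V^\Delta$ is a $\Gamma'$-subrepresentation of $I(V)$, so $G_X$ acts on it through $p$. Thus $V^{\ker p}=V^\Delta$, and
\[
I(V)=\Ind_{p(G_X)}^G(V^{\ker p}).
\]

The maximal compact subgroups of $G$ are conjugate under $G^\circ=p(G_X^\circ)$. We may therefore choose a maximal compact subgroup $L$ of $G_X$ with $p(L)=K\cap p(G_X)$. Restricting to $K$, we obtain $\tr I(V)=p_*(\tr V)$.

Put $f=\sum_ic_i\tr\mathcal F_i$ on $L$. It is non-zero, because the $\mathcal F_i$ are pairwise non-isomorphic irreducible representations of $L$. On a compact group we have $\tr\mathcal F_j^\vee=\overline{\tr\mathcal F_j}$. Hence $\varphi_A|_K=p_*(|f|^2)$. \qed

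\appendix
\section{Sums of squares of class functions on compact groups}\label{s:app}

We use two classical facts. First, let $H$ be a simply connected compact semisimple group. Its regular class functions form a polynomial ring in the fundamental characters \cite[Chapter VI]{BtD}. Complex conjugation permutes these characters. Replacing each conjugate pair by its real and imaginary parts, we obtain algebraically independent \emph{real-valued} generators $u_1,\dots,u_t$.

Second, let $\theta$ be an automorphism of a compact connected semisimple group $K_1$ which preserves a pinning. Then its fixed Lie algebra is semisimple. Moreover, every element of $K_1$ is $\theta$-twisted conjugate to an element of the identity component of $K_1^\theta$ \cite{Si}.

\begin{theorem}\label{squares}
Let $p_\lambda:L_\lambda\to K$ be finitely many homomorphisms of compact Lie groups with open images, and let $f_\lambda$ be a regular class function on $L_\lambda$. Suppose that
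\[
\sum_\lambda p_{\lambda*}(|f_\lambda|^2)=1 .
\]
Then each summand is constant on the cosets of the derived group $K_1$ of $K^\circ$.
\end{theorem}

\begin{proof}
By \eqref{push}, the left-hand side is a finite sum of functions
\[
\tau(g)=\int_{p^{-1}(g)}|f(y)|^2\,dy .
\]
Here $f=f_\lambda$, and $p:L\to K$ is $p_\lambda$ followed by an inner automorphism of $K$. Each $\tau$ is invariant under conjugation by $K_1$.

Fix a coset of $K_1$. We choose an element $g_0$ of it whose action on $\operatorname{Lie}K_1$ preserves a pinning. Let $H$ be the simply connected compact group attached to the fixed Lie algebra, and let $\iota:H\to K_1$ be the natural map. Every element of the coset is conjugate under $K_1$ to some $g_0\iota(h)$. It is thus enough to show that each $\tau(g_0\iota(h))$ is independent of $h$.

If $g_0\notin p(L)$, this function is zero. Suppose that $g_0\in p(L)$. Let $\mathfrak l$ be the sum of the simple ideals of $\operatorname{Lie}L$ which are not killed by $dp$. It is stable under $L$, and $dp$ maps it isomorphically onto $\operatorname{Lie}K_1$. Hence $\iota$ lifts to a homomorphism $j:H\to L$ whose differential has values in $\mathfrak l$.

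Every $y\in p^{-1}(g_0)$ acts on $\mathfrak l$ as $g_0$ acts on $\operatorname{Lie}K_1$. So $y$ commutes with $j(H)$, and $h\mapsto f(yj(h))$ is a regular class function on $H$. We write it as $F_y(u_1(h),\dots,u_t(h))$. The polynomials $F_y$ have bounded degree, and their coefficients are continuous in $y$. Let $\overline{F_y}$ be the polynomial with conjugate coefficients. Since the $u_i$ are real-valued,
\[
\tau(g_0\iota(h))=Q_\tau(u_1(h),\dots,u_t(h)),\qquad Q_\tau=\int_{p^{-1}(g_0)}F_y\overline{F_y}\,dy .
\]
The polynomial $Q_\tau$ is non-negative on all of $\mathbb{R}^t$. We put $Q_\tau=0$ when $g_0\notin p(L)$.

By algebraic independence of the $u_i$, the hypothesis gives $\sum_\tau Q_\tau=1$ as polynomials. Hence $0\le Q_\tau\le1$ on $\mathbb{R}^t$. A bounded polynomial is constant, and the theorem follows.
\end{proof}

\end{document}
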